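# The stringy zeta function at $s=1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Veys associated a stringy zeta function to every $\mathbb Q$-Gorenstein variety without strictly log canonical singularities, and asked whether it can be evaluated at $s=1$. We prove that in dimension $n\ge3$ its pole at $s=1$ has order at most $n-2$, and at most $n-3$ for a Gorenstein variety. Both bounds are attained by isolated singularities. So the answer is negative from dimension three on, but Batyrev's stringy invariants do extend to all such Gorenstein threefolds.

## Introduction

**0.1.** Let $X$ be a normal complex variety of dimension $n$. We call $X$ *$\mathbb Q$-Gorenstein* if $K_X$ is $\mathbb Q$-Cartier, and *Gorenstein* if $K_X$ is Cartier. For a $\mathbb Q$-Gorenstein $X$, take a log resolution $\pi:Y\to X$ with exceptional components $E_i$, $i\in T$. Their log discrepancies $a_i$ are given by $K_Y=\pi^*K_X+\sum_{i\in T}(a_i-1)E_i$. For $I\subset T$, let $E_I^\circ$ be the set of points that lie on $E_i$ precisely for $i\in I$.

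When $X$ is log terminal, that is, when all $a_i>0$, Batyrev [Ba] defined its *stringy Euler number* and *stringy $E$-function*
$$e(X)=\sum_{I\subset T}\chi(E_I^\circ)\prod_{i\in I}\frac1{a_i},\qquad E_{st}(X)=\sum_{I\subset T}H(E_I^\circ)\prod_{i\in I}\frac{uv-1}{(uv)^{a_i}-1}.$$
Here $\chi$ is the topological Euler characteristic and $H(\cdot)\in\mathbb Z[u,v]$ the Hodge polynomial. For worse singularities some $a_i$ can vanish, and then these formulas have no meaning.

**0.2.** A point of $X$ is *strictly log canonical* if $X$ is log canonical but not log terminal there. In the absence of such points, Veys [Ve2] introduced the following deformation of the formulas above.

Let $p:V\to X$ be a relative log minimal model, with reduced exceptional divisor $F$. This means that $V$ is $\mathbb Q$-factorial, $(V,F)$ is dlt and $K_V+F$ is $p$-nef; such models exist in every dimension, see [OX]. The hypothesis on $X$ says that each component of $F$ has a negative coefficient in the exceptional divisor
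$$D:=K_V+F-p^*K_X .$$
Choose $\pi=p\circ h$, where $h:Y\to V$ is a log resolution of $(V,F)$. Let $\nu_i$ be the log discrepancy of $E_i$ with respect to $(V,F)$, and write $h^*D=\sum_{i\in T}N_iE_i$. The *stringy zeta functions* of $X$ are
$$z(X;s)=\sum_{I\subset T}\chi(E_I^\circ)\prod_{i\in I}\frac1{\nu_i+sN_i},\qquad Z(X;s)=\sum_{I\subset T}H(E_I^\circ)\prod_{i\in I}\frac{uv-1}{(uv)^{\nu_i+sN_i}-1}.$$
By [Ve2] they do not depend on the choice of $V$ and $Y$.

**0.3.** Since $a_i=\nu_i+N_i$, the value at $s=1$ is the natural candidate for a generalization of Batyrev's invariants.

**Question** [Ve2, 0.7]. *Is $\lim_{s\to1}z(X;s)$ finite?*

The answer is yes for surfaces [Ve2, Proposition 3.5.4], by the structure theorem for resolution graphs in [Ve1]. A three-dimensional example with a vanishing log discrepancy and a finite limit is given in [Ve2, 3.6]. A similar limit was proposed for the elliptic genus by Borisov and Libgober [BL], and Waelder [Wa] treated it for surfaces. In dimension at least three we know of neither a general result nor a counterexample in the literature.

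**0.4.** A priori $s=1$ could be a pole of order $n$. Our main result determines the largest order that really occurs.

**Theorem.** *Let $X$ be a $\mathbb Q$-Gorenstein variety of dimension $n\ge2$ without strictly log canonical singularities.*

*(1) The order of $s=1$ as a pole of $z(X;s)$ and of $Z(X;s)$ is at most $n-2$.*

*(2) If $X$ is Gorenstein and $n\ge3$, this order is at most $n-3$.*

*(3) These bounds are optimal. For each $n\ge3$ there is an $X$ with a single singular point, of index $2$, for which the order is $n-2$. For each $n\ge4$ there is an $X$ with a single singular point, a hypersurface singularity, for which the order is $n-3$.*

**0.5.** This settles the question in every dimension.

**Corollary.** *The limit in (0.3) is finite for all $X$ of dimension $n$ if and only if $n\le2$. It is finite for all Gorenstein $X$ of dimension $n$ if and only if $n\le3$.*

In particular, every Gorenstein threefold without strictly log canonical singularities has well-defined invariants $e(X):=z(X;1)$ and $E_{st}(X):=Z(X;1)$. The simplest of our counterexamples is the threefold singularity
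$$\{x_0^3(x_1x_2+x_3^2)+c_1x_1^5+c_2x_2^5+c_3x_3^5+x_0^7=0\}/\pm1$$
with general $c_i\in\mathbb C$. There $z(X;s)$ has a simple pole at $s=1$, with residue $3$.

**0.6.** Call *zero stratum* a connected component of an intersection of one or more divisors $E_j$ with $a_j=0$. The upper bounds come from a description of the zero strata of dimension at most two.

(i) No zero stratum is a point.

(ii) A zero curve is a projective line. The divisors that cross it have log discrepancy $1$, except for at most two, whose log discrepancies are $-1/m$ and $1/m$ for some $m\in\mathbb Z_{>0}$.

(iii) If $X$ is Gorenstein, a zero surface carries, after blowing up, a $\mathbb P^1$-fibration whose general fibre is as in (ii) with $m=1$.

In the Gorenstein case, the coefficient of $(s-1)^{2-n}$ is a linear combination of principal value integrals on the zero surfaces. Logarithmic poles occur in them, so we need the generalized integrals of [Ve3, §1]. We deduce their vanishing from (ii) and (iii) by reduction to a ruled surface, a technique from [Ve3, §2].

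**0.7.** The closest earlier results concern the zeta functions of a hypersurface in a non-singular variety. In that setting the analogue of (i) is a theorem of Nicaise and Xu [NX], and our proof of Proposition 1.4 adapts their argument. Also in that setting, the 'corner theorem' in [Es] states that the numbers corresponding to those in (ii) are at most $1$; it extends an inequality of Loeser for plane curves [Lo]. For normal surfaces, (i) and (ii) follow from [Ve1].

We need a divisibility statement instead of an inequality, on a singular variety, and we also need information on two-dimensional strata. We obtain both by applying a vanishing theorem to the lattice points of a Newton–Okounkov cone (see [LM] for these cones). The argument for surfaces is a form of Shokurov's saturation of linear systems [Sh].

**0.8.** *Remark.* Veys also asked whether Batyrev's formulas give the same result on any two log resolutions with all $a_i\neq0$, not necessarily dominating a log minimal model [Ve2, 0.3]. We do not treat that question here.

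**0.9.** In §1 we show that each zero stratum meets a divisor of negative log discrepancy. The extension results are in §2, and they are applied to zero curves and surfaces in §3. We prove the upper bounds in §4 and construct the examples in §5.

## 1. Zero strata

**1.1.** We use the terminology of [KM], and normal crossings divisors are always simple. In §§1, 3 and 4 we keep the notation of (0.2), choosing $h$ projective. Put $E=\sum_{i\in T}E_i$, and let $E^-$ be the union of the $E_i$ with $a_i<0$. We have
$$K_Y+E=h^*(K_V+F)+\sum_{i\in T}\nu_iE_i=\pi^*K_X+\sum_{i\in T}a_iE_i. \tag{1}$$

Always $\nu_i\ge0$ and $N_i\le0$. If $N_i=0$, then $h(E_i)\not\subset F$, and $\nu_i>0$ because $V\setminus F$ is log terminal. Consequently
$$a_j=0\quad\Longrightarrow\quad \nu_j=-N_j>0. \tag{2}$$
The strict transform of $F$ lies in $E^-$, so each $E_i$ with $a_i\ge0$ is exceptional for $h$.

**1.2.** For a zero stratum $S$ we put $J(S)=\{j\in T\mid S\subset E_j\}$. For a prime divisor $C$ of $S$ we put $\alpha_C=a_i$ if $C\subset E_i$ with $i\notin J(S)$, and $\alpha_C=1$ if there is no such $i$. By (1) and adjunction,
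$$K_S\cdot R=\sum_C(\alpha_C-1)\,C\cdot R \tag{3}$$
for every complete curve $R\subset S$ contracted by $h$.

**1.3.** We will use the following two results.

**Vanishing Theorem** [Am], [Fu, Theorem 8.1]. *Let $(Y',\Delta)$ be log canonical, $g:Y'\to W$ a projective morphism, and $U$ a union of log canonical centres, with its reduced structure. If $\mathcal L$ is a Cartier divisor and $\mathcal L-(K_{Y'}+\Delta)$ is $g$-ample, then $R^1g_*(\mathcal I_U\otimes\mathcal O(\mathcal L))=0$.*

**Termination Theorem** [Bi, Theorem 1.8]. *Let $(Y',\Delta)$ be $\mathbb Q$-factorial and dlt, and projective and birational over a normal quasi-projective variety $W$. Suppose that $K_{Y'}+\Delta$ is $\mathbb Q$-linearly equivalent over $W$ to an effective exceptional divisor. Then a $(K_{Y'}+\Delta)$-minimal model program over $W$, with scaling of an ample divisor, terminates and contracts this divisor.*

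**1.4. Proposition.** *For each zero stratum $S$ we have $h(S\cap E^-)=h(S)$. In particular $\dim h(S)<\dim S$. So no zero stratum is a point, and each zero curve is contracted by $h$.*

*Proof.* Suppose that the equality fails. After replacing $V$ by a suitable affine open subset, $S$ is non-empty and disjoint from $E^-$. Run a $(K_Y+E)$-minimal model program
$$Y=Y_0\dashrightarrow Y_1\dashrightarrow\cdots\dashrightarrow Y_\ell$$
over $V$ as in (1.3). By (1) and (2) it contracts all $E_j$ with $j\in J(S)$.

We obtain a contradiction by proving the following for all $k$: *the map $Y\dashrightarrow Y_k$ is an isomorphism at the generic point of $S$, and the strict transform $S_k$ of $S$ is disjoint from the push-forward $E^-_k$ of $E^-$.*

Assume this for some $k<\ell$, and let $g:Y_k\to W$ be the next extremal contraction. Then $U=S_k\cup E_k^-$ is a union of log canonical centres. The Vanishing Theorem with $\mathcal L=0$ shows that $\mathcal O_W\to g_*\mathcal O_U$ is surjective. So $U\to W$ has connected fibres, and hence
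$$g(S_k)\cap g(E_k^-)=\emptyset .$$

A curve that is contracted by $g$ and meets $S_k$ is therefore disjoint from $E_k^-$. By (1) it has negative intersection with the push-forward of $\sum a_iE_i$, so it lies in the strict transform of some $E_i$ with $a_i>0$. None of these divisors contains $S_k$. Thus $g$, and hence $Y_k\dashrightarrow Y_{k+1}$, is an isomorphism at the generic point of $S_k$. Finally $S_{k+1}$ and $E^-_{k+1}$ are disjoint, since their images in $W$ are. $\square$

## 2. Extension of residues

**2.1.** This section has its own, more general, setting. Let $V$ be any normal affine variety of dimension $n$, and $\omega\ne0$ a rational $n$-form *without zeros* on $V$, that is, $\operatorname{div}_V\omega\le0$. Let $h:Y\to V$ be projective and birational with $Y$ non-singular. Every regular $n$-form on $Y$ is then of the form $f\omega$ with $f\in\mathcal O(V)$.

Let $\Theta$ be a normal crossings divisor on $Y$ containing the support of $\operatorname{div}_Y\omega$. Fix components $E_1,\dots,E_r$ of $\Theta$, where $r\geq1$, and a connected component $S$ of their intersection. Let $x_j$ be an equation of $E_j$ at the generic point of $S$. Put $a_j=1+\operatorname{ord}_{E_j}\omega$ and $a=(a_1,\dots,a_r)$.

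Taking successive orders of vanishing along $E_1$, $E_1\cap E_2,\ \dots,\ S$ gives a valuation
$$\operatorname{val}:\mathbb C(V)^*\to\mathbb Z^r$$
with residue field $\mathbb C(S)$. Let $\Gamma\subset\mathbb R_{\ge0}^r$ be the convex cone spanned by the values of the nonzero elements of $\mathcal O(V)$. These values generate the group $\mathbb Z^r$, so $\Gamma$ has non-empty interior.

By a *modification* we mean a sequence of blowing-ups of $Y$ with non-singular centres of two kinds. A centre either does not contain $S$, or coincides at the generic point of $S$ with an intersection of some of the $E_j$. After each blowing-up we replace $S$ by the centre of $\operatorname{val}$, which maps birationally onto the old $S$. At its generic point it is again the transversal intersection of $r$ divisors, whose equations are obtained from the $x_j$ by a unimodular monomial substitution. We keep the notation $Y,S,E_j,x_j$.

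So a modification changes the basis of the value group, but not the element $a$ or the cone $\Gamma$. In each of these bases $\Gamma\subset\mathbb R^r_{\ge0}$.

**2.2. Lemma.** *Let $m$ be a lattice point in the interior of $\Gamma$.*

*(1) After a modification and a new choice of $\Theta$, there is an effective $\mathbb Q$-divisor $G$ supported on $\Theta$, with $-G$ ample and with coefficient $m_j>0$ along $E_j$ for $1\le j\le r$. We may also require that finitely many given nonzero functions in $\mathcal O(V)$ have their divisors supported on $\Theta$, and that each non-empty subset of them generates an invertible ideal on $Y$.*

*(2) For any such $G$, put $\mathcal L=K_Y+\sum_{j=1}^rE_j-\lfloor G\rfloor$. Each section of $\mathcal L|_S$ is the restriction of a section $f\omega$ of $\mathcal L$, where $f\in\mathcal O(V)$ and $\operatorname{ord}_{E_j}f\ge m_j-a_j$ for all $j$.*

*Proof.* (1) Choose $g_1,\dots,g_l\in\mathcal O(V)$ such that $m$ is interior to the cone spanned by the $\operatorname{val}(g_k)$. As $V$ is affine and $h$ is birational, every line bundle on $Y$ has a nonzero section. So there is an effective divisor $A$ with $-A$ ample. We preserve this under each blowing-up by replacing $A$ with the sum of the exceptional divisor and a large multiple of the pull-back of $A$.

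At the generic point of $S$, each regular function is a finite sum of monomials in the $x_j$ with unit coefficients. By blowing up intersections of the $E_j$ we can make the ideal of these monomials principal. The function then becomes a unit times a monomial at the centre of $\operatorname{val}$. We do this for the $g_k$, for the given functions, and for a local equation of $A$.

Next, using centres that do not contain $S$, we make the required ideals invertible and give all divisors in question normal crossings together. Let $\Theta$ be their union, and let $b\in\mathbb Z^r$ be the vector of coefficients of $A$ along the $E_j$. For a small rational $\delta>0$ we can write $m-\delta b=\sum c_k\operatorname{val}(g_k)$ with $c_k\in\mathbb Q_{\ge0}$. Take $G=\delta A+\sum c_k\operatorname{div}g_k$. All $m_j$ are positive, since $m$ is interior to $\Gamma\subset\mathbb R_{\geq 0}^r$.

(2) Put $\Delta=\sum_{j=1}^rE_j+G-\lfloor G\rfloor$. The pair $(Y,\Delta)$ is log canonical, $S$ is a log canonical centre, and $\mathcal L-(K_Y+\Delta)=-G$ is ample. By the Vanishing Theorem, $H^0(Y,\mathcal L)\to H^0(S,\mathcal L|_S)$ is surjective. Since $\lfloor G\rfloor\ge\sum E_j$, the sections of $\mathcal L$ are regular $n$-forms on $Y$. They vanish to order at least $m_j-1$ along $E_j$. $\square$

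**2.3. Proposition.** *Suppose that $r=n$ and that some $a_j>0$. Then $\gcd(a_1,\dots,a_n)=1$.*

*Proof.* Let $m$ be an interior lattice point of $\Gamma$. Now $S$ is a point, so Lemma 2.2 yields a section $f\omega$ of $\mathcal L$ that does not vanish at $S$. Then $\operatorname{val}(f)=m-a$, and hence $m-a\in\Gamma$.

Suppose that $a=kb$ with $b\in\mathbb Z^n$ and $k\ge2$. Then
$$m-b=\Big(1-\frac1k\Big)m+\frac1k(m-a)$$
is again an interior lattice point of $\Gamma$. By induction $m-lb\in\Gamma\subset\mathbb R^n_{\ge0}$ for all $l\ge0$. This is impossible, because $b$ has a positive coordinate in the original basis. $\square$

**2.4.** When $a=0$, the iterated Poincaré residue of $\omega$ is a nonzero rational form $\omega_S$ of top degree on $S$. Up to sign it is not changed by a modification.

**Proposition.** *Suppose that $r=n-2$, that $a=0$, and that $h(S)$ is a point. After a modification, the curves along which $\omega_S$ vanishes (if any) have a negative definite intersection matrix.*

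*Proof.* **Step 1.** *Two linear systems on $S$.*

For $m\in\mathbb Z^r$, let $R_m\subset\mathbb C(S)$ consist of $0$ and the residue classes of the functions $f/x^m$, where $f\in\mathcal O(V)$ and $\operatorname{val}(f)=m$. This vector space embeds in the space of sections of $\mathcal O(-\sum m_jE_j)|_S$. So it is finite-dimensional, as $S$ is projective. Clearly $R_mR_{m'}\subset R_{m+m'}$.

Each element of $\mathbb C(S)$ is a quotient of two elements of some $R_m$. Multiplying by suitable elements, we find an interior lattice point $m'$ of $\Gamma$ such that the quotients of elements of $R_{m'}$ generate $\mathbb C(S)$. Put $m=3m'$.

Choose $f_0,\dots,f_l\in\mathcal O(V)$ inducing a basis of $R_m$, and similarly for $R_{m'}$. Apply Lemma 2.2(1) to $m$ and all these functions, and call the resulting $\mathbb Q$-divisor $G_1$. Write $(f_0,\dots,f_l)\mathcal O_Y=\mathcal O(-G_0)$. Each $f_k$ is a unit times $x^m$ at the generic point of $S$, so $G_0$ has coefficient $m_j$ along $E_j$. The line bundle $M=\mathcal O(-G_0)|_S$ is generated by the $f_k|_S$, and has the following property.

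$(*)$ *If $f\in\mathcal O(V)$ and $\operatorname{ord}_{E_j}f\ge m_j$ for all $j$, then the rational section $f|_S$ of $M$ is regular.*

Indeed, either $f|_S=0$, or $\operatorname{val}(f)=m$ and $f|_S$ is a linear combination of the $f_k|_S$.

In the same way $R_{m'}$ gives a globally generated line bundle $M'$, which is big by the choice of $m'$. Applying $(*)$ to products of three generators of $M'$ shows that $M-3M'$ is effective. Hence
$$M^2\ge3\,M\cdot M'\ge9\,M'^2\ge9. \tag{4}$$

**Step 2.** *Every zero of $\omega_S$ is a fixed component of $|K_S+M|$.*

Put $G=(1-\delta)G_0+\delta G_1$ with $\delta>0$ small and rational. Since $-G_0$ is globally generated, $G$ has the properties in Lemma 2.2(1). Moreover $G_0-\lfloor G\rfloor$ is effective and does not contain $S$. So each section $\sigma$ of
$$K_S+M=\Big(K_Y+\sum_{j=1}^r E_j-G_0\Big)\Big|_S$$
is also a section of $\mathcal L|_S$. By Lemma 2.2(2) and $(*)$ we have $\sigma=f|_S\cdot\omega_S$, where $f|_S$ is a regular section of $M$. Thus $\sigma$ vanishes along each curve where $\omega_S$ does.

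**Step 3.** *Every base point of $|K_S+M|$ lies on a curve $C$ with $M\cdot C=0$.*

We use Reider's theorem [Re, Theorem 1]. As $M$ is nef and $M^2\ge5$, each base point lies on an effective divisor $Q$ with either $M\cdot Q=0$ and $Q^2=-1$, or $M\cdot Q=1$ and $Q^2=0$. We must exclude the second case.

In that case, let $Q_\perp$ and $M'_\perp$ be the components of $Q$ and $M'$ orthogonal to $M$. Then $-Q_\perp^2=1/M^2$ and $-(M'_\perp)^2\le(M\cdot M')^2/M^2$. The intersection form is negative definite on $M^\perp$. So the Cauchy–Schwarz inequality and (4) give
$$0\le M'\cdot Q=\frac{M\cdot M'}{M^2}+M'_\perp\cdot Q_\perp\le\frac{2\,M\cdot M'}{M^2}\le\frac23 .$$
Hence $M'\cdot Q=0$. Since $M'^2>0$ and $Q^2=0$, the Hodge index theorem makes $Q$ numerically trivial. This contradicts $M\cdot Q=1$.

As $M$ is nef and big, the curves with $M\cdot C=0$ are finite in number and have a negative definite intersection matrix. By Steps 2 and 3 the zeros of $\omega_S$ are among them. $\square$

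## 3. Zero curves and zero surfaces

We return to the setting of (1.1).

**3.1. Lemma.** *Suppose that $E_1,\dots,E_n$ meet in a point $P$, and that one of $a_1,\dots,a_n$ is positive. Then $1\in\mathbb Za_1+\dots+\mathbb Za_n$.*

*Proof.* Replace $V$ by an affine neighbourhood of $h(P)$ on which $e(K_V+F-D)$ is a principal divisor, for some $e\in\mathbb Z_{>0}$. Then there is a rational $e$-canonical form $\psi\,\omega_0^{\otimes e}$ with divisor $e(D-F)$, where $\psi\in\mathbb C(V)$ and $\omega_0$ is a rational $n$-form. Let $\tilde V$ and $\tilde Y$ be the normalizations of $V$ and $Y$ in the field generated by one root $\psi^{1/e}$. Put $\omega=\psi^{1/e}\omega_0$.

If a prime divisor lies with ramification index $e'$ over a divisor of log discrepancy $a'$ with respect to $X$, then $\omega$ has order $e'a'-1$ along it. The cover $\tilde V\to V$ is unramified in codimension one outside $F$, and the components of $F$ have $a'<0$. So $\omega$ has no zeros on $\tilde V$.

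The cover $\tilde Y\to Y$ is étale outside $E$, and hence toroidal. Analytically near a point over $P$, it is obtained by adjoining $x_1^{a_1}\cdots x_n^{a_n}$, where $x_i$ is an equation of $E_i$. So there it is the toric variety of the cone $\mathbb R^n_{\ge0}$ and the lattice
$$\Lambda=\{w\in\mathbb Z^n\mid \textstyle\sum a_iw_i\in\mathbb Z\}.$$

Take a projective toroidal resolution of $\tilde Y$. In the corresponding subdivision of $\mathbb R^n_{\geq0}$, choose a maximal cone on which $w\mapsto\sum a_iw_i$ takes a positive value. The values of this linear function on the generators of the cone form the vector $a$ of (2.1), at the point defined by the cone. By Proposition 2.3 they are coprime. Hence the function takes the value $1$ on $\Lambda\subset\mathbb Z^n$. $\square$

**3.2. Proposition.** *Let $C$ be a zero curve. Then $C\cong\mathbb P^1$, and there are points $P_0,P_1\in C$ and an integer $m\ge1$ such that*
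$$\alpha_{P_0}=-\frac1m,\qquad\alpha_{P_1}=\frac1m,\qquad\alpha_P=1\ \text{ for all other }P\in C .$$
*If $X$ is Gorenstein, then $m=1$.*

*Proof.* By Proposition 1.4 the curve $C$ is complete and contracted by $h$, no $\alpha_P$ is zero, and some $\alpha_{P_0}$ is negative. By Lemma 3.1 each positive $\alpha_P$ is the inverse of an integer. Formula (3) reads
$$\sum_{P\in C}(1-\alpha_P)=2-2g(C).$$
Each term is either $0$ or at least $\frac12$, and the term of $P_0$ exceeds $1$. So $g(C)=0$, and at most one other term is nonzero. That term is less than $1$, so it equals $1-\frac1m$, and then $\alpha_{P_0}=-\frac1m$. When $X$ is Gorenstein, all $a_i$ are integers. $\square$

**3.3.** The next lemma is essentially part of the birational classification of Poisson surfaces; see [Ra]. We include a proof of the form we need.

**Lemma.** *Let $S$ be a non-singular projective surface, and $\omega_S$ a rational $2$-form with a pole of order at least $2$. Suppose that its zeros (if any) have a negative definite intersection matrix. Then $\mathbb C(S)=\mathbb C(B)(w)$ for some curve $B$, and $\omega_S=\eta\wedge dw$ for some rational $1$-form $\eta$ on $B$.*

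*Proof.* Write $\operatorname{div}\omega_S=K^+-K^-$, with $K^\pm$ effective and without common components. If $K^+\ne0$, then $K_S\cdot K^+<0$. So some component $C$ of $K^+$ has $K_S\cdot C<0$ and $C^2<0$, and is thus a $(-1)$-curve. Contracting it preserves the hypothesis on the zeros. In this way we reach a surface on which $\omega_S$ has no zeros.

On no non-singular projective model can the divisor of poles be empty, or a reduced curve with at most nodes. Otherwise $\omega_S$ would have at most simple poles on every model. In particular $-K_S$ is now effective and nonzero. After further contractions, $S$ is $\mathbb P^2$ or a $\mathbb P^1$-bundle over a curve $B$.

Suppose that $g(B)\ge1$. The divisor $K^-$ has degree $2$ on the fibres. If it contains twice a section, we take for $w$ a fibre coordinate with its pole on that section. Otherwise each horizontal component $C$ of $K^-$ has multiplicity one, and
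$$0\le2p_a(C)-2=-(K^--C)\cdot C\le0 .$$
Then $C$ is a non-singular elliptic curve, disjoint from the rest of $K^-$. It follows that $K^-$ contains no fibre and is non-singular and reduced, which we excluded.

Suppose that $S$ is rational. Blowing up a point of $K^-$ creates no zeros. On a Hirzebruch surface $K^-$ is not supported on a single section of minimal self-intersection. So elementary transformations centred on $K^-$ lead to $\mathbb F_1$, and we may assume that $S=\mathbb P^2$. Now $K^-$ is a cubic with a singularity other than a node. In suitable affine coordinates, and up to a constant factor in $\omega_S$, there are three cases.

(a) The cubic has a triple point; this includes the non-reduced cubics. Then $\omega_S=dx\wedge dy/c(x,y)$ with $c$ a cubic form. Putting $\lambda=y/x$ gives $\omega_S=\frac{d\lambda}{c(1,\lambda)}\wedge d(1/x)$.

(b) The cubic is cuspidal. Then $\omega_S=dx\wedge dy/(y^2-x^3)$. Putting $\lambda=y^2/x^3$ gives $\omega_S=\frac{d\lambda}{\lambda-1}\wedge d(x/y)$.

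(c) The cubic is a conic with a tangent line. Then $\omega_S=dx\wedge dy/(y-x^2)$. Putting $\lambda=y-x^2$ gives $\omega_S=-\frac{d\lambda}{\lambda}\wedge dx$.

In each case $\lambda$ and the last function generate $\mathbb C(x,y)$. $\square$

**3.4.** Let $S$ be a zero surface. Blowing up $Y$ in a point of $S$ gives another resolution as in (1.1), on which the blowing-up of $S$ is a zero surface. So (1.2) and Proposition 3.2 apply to all surfaces obtained from $S$ by blowing up points.

**Proposition.** *Let $X$ be Gorenstein and $S$ a zero surface. After blowing up finitely many points, there is a proper morphism $S\to B$ onto a non-singular curve, whose general fibre is $\mathbb P^1$ and whose fibres are contracted by $h$. It has a section $C_\infty$ with $\alpha_{C_\infty}=-1$, and all other horizontal curves $C$ have $\alpha_C=1$.*

*Proof.* By Proposition 1.4, $h(S)$ is a point or a curve. On a small affine open subset of $V$ meeting $h(S)$, we choose a rational $n$-form $\omega$ with divisor $D-F$. It has no zeros there, and its divisor on $Y$ is $\sum(a_i-1)E_i$.

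*First case: $h(S)$ is a point.* On $S$ and its blowing-ups we have $\alpha_C=1+\operatorname{ord}_C\omega_S$. By Proposition 1.4 the form $\omega_S$ has a pole of order at least $2$. Proposition 2.4 and Lemma 3.3 give $\omega_S=\eta\wedge dw$. It suffices to resolve the rational map from $S$ to the non-singular projective model of $B$, and to let $C_\infty$ be the horizontal pole of $w$.

*Second case: $h(S)$ is a curve.* Let $S\to B$ be given by the Stein factorization of $h|_S$, and let $R$ be a general fibre. By Proposition 1.4 no horizontal curve has $\alpha_C=0$, and some horizontal curve has $\alpha_C<0$.

We claim that a horizontal curve with $\alpha_C>0$ has $\alpha_C=1$. We may assume that $C\subset E_i$ with $i\notin J(S)$. Take a regular function $g$ on our affine open subset, non-constant on $h(S)$, and a general $c\in\mathbb C$. The hypersurface $\{g\circ h=c\}$ is non-singular and transversal to all strata of $E$. Let $Y'$ be a component of it that meets $C$, and $V'$ the normalization of $h(Y')$.

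The form $\omega/dg$ on $Y'$ has divisor $\sum(a_k-1)E_k|_{Y'}$. For $a_k>0$ the set $h(E_k)\cap\{g=c\}$ has dimension at most $n-3$, so this form has no zeros on $V'$. At a point of $C\cap Y'$, the vector of (2.1) is $(0,\dots,0,\alpha_C)$. Proposition 2.3 now proves the claim.

By (3) we have $2-2g(R)=\sum_C(1-\alpha_C)\,C\cdot R$. Only horizontal curves with $\alpha_C\le-1$ contribute, and there is at least one. So $g(R)=0$ and there is exactly one such curve, with $\alpha_C=-1$ and $C\cdot R=1$. $\square$

## 4. The order of the pole

**4.1.** We treat both zeta functions at once by letting $u$ and $v$ be positive real numbers. Put $L=uv$ and
$$\varphi(\alpha)=\frac{L-1}{L^\alpha-1},\qquad\kappa=\frac{L-1}{\log L}.$$
For $L=1$ we put $\varphi(\alpha)=1/\alpha$ and $\kappa=1$. With $\varepsilon=s-1$ we have
$$Z(X;s)=\sum_{I\subset T}H(E_I^\circ)\prod_{i\in I}\varphi(a_i+\varepsilon N_i),$$
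and $u=v=1$ gives $z(X;s)$. The function $\varphi$ has a simple pole at $0$ with residue $\kappa$. It satisfies
$$\varphi(1)=1,\qquad\varphi(-1)=-L,\qquad\varphi(\alpha)+\varphi(-\alpha)=1-L,\qquad\varphi'(\pm1)=-L/\kappa, \tag{5}$$
$$\varphi(\beta)\varphi(\gamma)=\varphi(\beta+\gamma)\big(L-1+\varphi(\beta)+\varphi(\gamma)\big). \tag{6}$$

**4.2.** Let $S$ be a non-singular surface whose curves $C$ carry integers $\alpha_C$. We call $S$ *admissible* if the curves with $\alpha_C\ne1$ form a normal crossings divisor, and each curve with $\alpha_C=0$ is a projective line that meets the rest of this divisor in exactly one point, on a curve with $\alpha=-1$.

Let $S_I^\circ$ be the strata of this divisor, indexed by sets $I$ of components as in (0.1). We put
$$\mathcal E(S)=\sum_{\substack{I\\ \alpha_C\ne0\ \forall C\in I}}H(S_I^\circ)\prod_{C\in I}\varphi(\alpha_C)\;+\;L\sum_{\alpha_C=0}C^2 .$$
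This is the generalized principal value integral of [Ve3, 1.4 and 2.5], in the case we need. Since $\varphi(1)=1$, we may add curves with $\alpha_C=1$ to the divisor without changing it. Part (1) below is a case of [Ve3, Lemma 1.5]; we repeat the computation since our surfaces need not be complete.

**Lemma.** *(1) Let $S'\to S$ be the blowing-up of a point $P$, with $S$ and $S'$ admissible. Let $\beta,\gamma$ be the numbers of the components of the divisor through $P$, a missing component counting as $1$. If the exceptional curve has number $\beta+\gamma$ and the other curves keep their numbers, then $\mathcal E(S')=\mathcal E(S)$.*

*(2) If $X$ is Gorenstein, each zero surface $S$ is admissible and $\mathcal E(S)=0$.*

*Proof.* (1) If $\beta$, $\gamma$ and $\beta+\gamma$ are nonzero, this is (6).

If $\beta=-\gamma\ne0$, then $\beta=\pm1$ because $S'$ is admissible. The point $P$ contributes $\varphi(1)\varphi(-1)=-L$, and so does the exceptional curve, whose self-intersection is $-1$.

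If $\beta=0$, then $\gamma=\pm1$. The self-intersection of the curve with number $0$ drops by one, which changes $\mathcal E$ by $-L$. The exceptional curve contributes $\varphi(\gamma)(L-1+\varphi(\gamma))=L$.

(2) By Proposition 3.2, $S$ and its blowing-ups are admissible. So by (1) we may assume that there is a fibration $S\to B$ as in Proposition 3.4.

Contract $(-1)$-curves in the fibres until we reach a $\mathbb P^1$-bundle. At each stage, the curves with $\alpha_C\ne1$ lie in the union of a section and finitely many fibres of a $\mathbb P^1$-fibration, so they have normal crossings. Formula (3) for curves in the fibres is preserved by the contractions. Applied to the contracted curve, it says that its number is $\beta+\gamma$. In particular, a remaining curve with $\alpha_C=0$ meets curves with the same numbers before and after the contraction. So all these surfaces are admissible, and $\mathcal E$ does not change.

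On the $\mathbb P^1$-bundle, a fibre with number $0$ contributes nothing, since its self-intersection is $0$. Over the rest of $B$, the complement of $C_\infty$ is an $\mathbb A^1$-bundle. So the contribution over each stratum of $B$ contains the factor $L+\varphi(-1)=0$. $\square$

We can now prove parts (1) and (2) of Theorem 0.4.

**4.3. Theorem.** *For all $u,v>0$, the order of $s=1$ as a pole of $Z(X;s)$ is at most $n-2$. If $X$ is Gorenstein and $n\ge3$, it is at most $n-3$.*

*Proof.* For a zero stratum $S$, put
$$\Phi_S(\varepsilon)=\sum_{\substack{I\subset T\\ a_i\ne0\ \forall i\in I}}H\big(S\cap E^\circ_{J(S)\cup I}\big)\prod_{i\in I}\varphi(a_i+\varepsilon N_i).$$
This function is holomorphic at $\varepsilon=0$. Up to another such function, $Z(X;s)$ equals
$$\sum_S\Phi_S(\varepsilon)\prod_{j\in J(S)}\varphi(\varepsilon N_j), \tag{7}$$
where $S$ runs over the zero strata. By (2) the $N_j$ in (7) are nonzero, and the term of $S$ has a pole of order at most $n-\dim S$.

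By Proposition 1.4 we have $\dim S\ge1$. For a zero curve $C$, Proposition 3.2 and (5) give
$$\Phi_C(0)=L-1+\varphi(-1/m)+\varphi(1/m)=0 .$$
This proves the first statement.

Now let $X$ be Gorenstein and $n\ge3$. All divisors that cross a zero curve $C$ have $a_i=\pm1$. Also $\sum_{i\in T}N_iE_i\cdot C=h^*D\cdot C=0$, since $h$ contracts $C$. Hence, by (5),
$$\Phi_C'(0)=-\frac L\kappa\sum_{i\notin J(C)}N_i\,E_i\cdot C=\frac L\kappa\sum_{j\in J(C)}N_j\,E_j\cdot C .$$
So the coefficient of $(\kappa/\varepsilon)^{n-2}$ in the term of $C$ in (7) is
$$\sum_{j\in J(C)}\frac{L\,(E_j\cdot C)}{\prod_{i\in J(C)\setminus\{j\}}N_i}.$$

The indices $j\in J(C)$ correspond bijectively to the zero surfaces $S\supset C$, by $J(S)=J(C)\setminus\{j\}$. Moreover $E_j\cdot C$ is the self-intersection of $C$ on that surface. Therefore the coefficient of $(\kappa/\varepsilon)^{n-2}$ in (7) is
$$\sum_{\dim S=2}\frac{\Phi_S(0)+L\sum_{C\subset S,\ \alpha_C=0}C^2}{\prod_{j\in J(S)}N_j}=\sum_{\dim S=2}\frac{\mathcal E(S)}{\prod_{j\in J(S)}N_j}.$$
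This is zero by Lemma 4.2(2). $\square$

## 5. Singularities attaining the bounds

**5.1.** For an analytic germ $g$ vanishing at the origin, let $z_g(s)$ be its local topological zeta function [DL1]. Take an embedded resolution $\rho$ of $g$. Let $M_i$ and $k_i-1$ be the orders of $g\circ\rho$ and of the Jacobian of $\rho$ along the components $E_i$ of $\{g\circ\rho=0\}$. Then
$$z_g(s)=\sum_I\chi\big(E_I^\circ\cap\rho^{-1}(0)\big)\prod_{i\in I}\frac1{k_i+sM_i}.$$
This does not depend on $\rho$, and $z_g(0)=1$ [DL1]. The following formula is of Thom–Sebastiani type (compare [DL2]); we verify it directly.

**Lemma.** *If $g=y_1y_2+g_0(y_3,\dots,y_n)$, with $g_0\ne0$ vanishing at the origin, then*
$$z_g(s)=\frac{1+s(s+2)\,z_{g_0}(s+1)}{(s+1)^2}.$$

*Proof.* Take an embedded resolution $W$ of $g_0$, with data $M_i,k_i$. Consider a point of $\mathbb C^2\times W$ over the origin, lying on precisely the components $E_i$ with $i\in I$. In suitable local coordinates $g=y_1y_2+\prod_{i\in I}x_i^{M_i}$ there.

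Let $w_1,w_2,t_i$ be the coordinates on the orthant of weights of $y_1,y_2,x_i$, and put $\tau=\sum M_it_i$. Subdividing along the wall $w_1+w_2=\tau$, and then into regular cones, gives a toroidal embedded resolution of $g$.

Over our point only two kinds of orbits contribute. The first are the fixed points. The second are the one-dimensional orbits of the cones in the wall. The strict transform of $g$ meets each of the latter once, which gives the factor $-1+\frac1{s+1}$. So for $s>0$ the contribution of our point is
$$\int_{\text{orthant}}e^{-\ell}-\frac s{s+1}\int_{\text{wall}}e^{-\ell},\qquad\ell=w_1+w_2+\sum k_it_i+s\min(w_1+w_2,\tau),$$
with measures normalized by the lattices. Put $\sigma=s+1$. For fixed $t_i$, integration over the $w$'s gives $e^{-\sum k_it_i}$ times
$$\int_0^\tau re^{-\sigma r}dr+e^{-s\tau}\int_\tau^\infty re^{-r}dr-\frac s\sigma\,\tau e^{-\sigma\tau}=\frac1{\sigma^2}+\Big(1-\frac1{\sigma^2}\Big)e^{-\sigma\tau}.$$
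Integrating over the $t_i$ and summing over the strata of $W$, we obtain
$$z_g(s)=\sigma^{-2}z_{g_0}(0)+(1-\sigma^{-2})\,z_{g_0}(\sigma).\qquad\square$$

**5.2.** We consider two series of numerical data:

(A) $n\ge3$, $\ q=2$, $\ d=2n-1$, $\ k=2(n-2)$;

(B) $n\ge4$, $\ q=1$, $\ d=n+2$, $\ k=1$.

In both cases $d>q(n-2)$ and $k=q(d-n-1)$. For general $c_i\in\mathbb C$, put
$$f=x_0^{d-2}x_1x_2+x_0^{d-q(n-2)}(x_3\cdots x_n)^q+\sum_{i=1}^nc_ix_i^d .$$
Let the group $\mu_k$ of $k$th roots of unity act on $\mathbb C^{n+1}$ by scalar multiplication. We take for $X$ a small enough Zariski neighbourhood of the origin $0$ in
$$\{f+x_0^{d+k}=0\}/\mu_k .$$
The next result is part (3) of Theorem 0.4.

**Theorem.** *The origin is the only singular point of $X$, and it is not log canonical. In case (A) it has index $2$, and $z(X;s)$ has a pole of order $n-2$ at $s=1$. In case (B) it is a hypersurface singularity, and the order is $n-3$. For $(u,v)$ close to $(1,1)$, the pole of $Z(X;s)$ at $s=1$ has the same order.*

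*Proof.* **Step 1.** *A relative log minimal model.*

By Bertini's theorem, $F=\{f=0\}\subset\mathbb P^n$ is non-singular outside $o=(1:0:\dots:0)$. By the Morse lemma in $y_1,y_2$, the germ $g=f(1,y_1,\dots,y_n)$ is analytically equivalent to $y_1y_2+g_0$, where
$$g_0=(y_3\cdots y_n)^q+\sum_{i=3}^nc_iy_i^d .$$
So $o\in F$ is a (compound) Du Val singularity of type $A$, and in particular canonical.

The quotient by $\mu_k$ of the blowing-up of $\mathbb C^{n+1}$ at the origin is the total space of $\mathcal O_{\mathbb P^n}(-k)$. Let $V$ be the strict transform of $X$ in it. The zero section cuts out the divisor $F$ on $V$, so $V$ is non-singular along $F\setminus\{o\}$. Near $o$, the variety $V$ is given by $g(y)+t=0$ with $t=x_0^k$, so it is non-singular there too. Hence we can choose $X$ such that $V$ is non-singular. Then $X$ is normal and $\mathbb Q$-Gorenstein, with $0$ as its only singular point.

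By inversion of adjunction [KM, Theorem 5.50] the pair $(V,F)$ is plt. Also $(K_V+F)|_F=\mathcal O_F(d-n-1)$ is ample. So $V\to X$ is a relative log minimal model. Since $F|_F=\mathcal O_F(-k)$, we find
$$D=-\frac{d-n-1}k\,F=-\frac1q\,F .$$
Thus $X$ is not log canonical at $0$. In case (A), $\mu_k$ acts on the residue form $dx_0\wedge\dots\wedge dx_n/d(f+x_0^{d+k})$ with weight $n+1-d=-k/2$, so the index is $2$.

**Step 2.** *The zeta function.*

Take an embedded resolution of $F\subset V$ that is an isomorphism outside $o$, with data $M_i,k_i$ as in (5.1). Then $\nu_i=k_i-M_i$ and $N_i=-M_i/q$. Hence
$$z(X;s)=\chi(X\setminus\{0\})-\frac qs\,\chi(F\setminus\{o\})+z_g\Big(-1-\frac sq\Big). \tag{8}$$

The germ $g_0$ is non-degenerate for its Newton polyhedron, which has $(q,\dots,q)$ as a vertex. In a toric embedded resolution of $g_0$, each maximal cone inside the dual cone of this vertex gives a point where $n-2$ components with $k_i/M_i=1/q$ meet. Only points of this kind contribute to the coefficient of $(s+1/q)^{-(n-2)}$ in $z_{g_0}(s)$, and each contribution is positive. So $-1/q$ is a pole of order $n-2$ of $z_{g_0}(s)$; compare [LV].

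By Lemma 5.1, $-3/2$ is then a pole of order $n-2$ of $z_g(s)$ in case (A). In case (B) the factor $s+2$ lowers the order by one, and $-2$ is a pole of order $n-3$. By (8) this proves the statements on $z(X;s)$.

Finally, the Laurent coefficients of $Z(X;s)$ at $s=1$ depend continuously on $(u,v)$. So near $(1,1)$ the order of the pole is at least that of $z(X;s)$, and by Theorem 4.3 it is not larger. $\square$

**5.3.** *Example.* Case (A) with $n=3$ is the singularity in (0.5). Here $F$ is a quintic surface with one node, so $\chi(F\setminus\{o\})=53$.

Blowing up $V$ in $o$ gives a log resolution. Its new exceptional divisor is a plane with $\nu=1$ and $N=-1$, meeting the strict transform of $F$ in a conic. So
$$z(X;s)=\chi(X\setminus\{0\})-\frac{106}s+\frac1{1-s}\Big(1-\frac4s\Big),$$
and the residue at $s=1$ is $3$. The plane is a zero surface on which the conic has $\alpha=-\frac12$. The non-vanishing of the principal value integral of this configuration was observed by Veys; see [Ve3, 2.4].

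## References

[Am] F. Ambro, *Quasi-log varieties*, Proc. Steklov Inst. Math. **240** (2003), 214–233.

[Ba] V. Batyrev, *Stringy Hodge numbers of varieties with Gorenstein canonical singularities*, in: Integrable systems and algebraic geometry (Kobe/Kyoto, 1997), World Scientific, 1998, 1–32.

[Bi] C. Birkar, *Existence of log canonical flips and a special LMMP*, Publ. Math. IHÉS **115** (2012), 325–368.

[BL] L. Borisov and A. Libgober, *Elliptic genera of singular varieties*, Duke Math. J. **116** (2003), 319–351.

[DL1] J. Denef and F. Loeser, *Caractéristiques d'Euler–Poincaré, fonctions zêta locales et modifications analytiques*, J. Amer. Math. Soc. **5** (1992), 705–720.

[DL2] J. Denef and F. Loeser, *Motivic exponential integrals and a motivic Thom–Sebastiani theorem*, Duke Math. J. **99** (1999), 285–309.

[Es] A. Esterov, *The monodromy conjecture for high order poles, and norms of residue antiderivatives*, arXiv:2610.22111.

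[Fu] O. Fujino, *Fundamental theorems for the log minimal model program*, Publ. RIMS **47** (2011), 727–789.

[KM] J. Kollár and S. Mori, *Birational geometry of algebraic varieties*, Cambridge Univ. Press, 1998.

[LM] R. Lazarsfeld and M. Mustaţă, *Convex bodies associated to linear series*, Ann. Sci. École Norm. Sup. **42** (2009), 783–835.

[Lo] F. Loeser, *Fonctions d'Igusa $p$-adiques et polynômes de Bernstein*, Amer. J. Math. **110** (1988), 1–21.

[LV] A. Laeremans and W. Veys, *On the poles of maximal order of the topological zeta function*, Bull. London Math. Soc. **31** (1999), 441–449.

[NX] J. Nicaise and C. Xu, *Poles of maximal order of motivic zeta functions*, Duke Math. J. **165** (2016), 217–243.

[OX] Y. Odaka and C. Xu, *Log-canonical models of singular pairs and its applications*, Math. Res. Lett. **19** (2012), 325–334.

[Ra] E. Rains, *Birational morphisms and Poisson moduli spaces*, arXiv:1307.4032.

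[Re] I. Reider, *Vector bundles of rank 2 and linear systems on algebraic surfaces*, Ann. of Math. **127** (1988), 309–316.

[Sh] V. Shokurov, *Prelimiting flips*, Proc. Steklov Inst. Math. **240** (2003), 75–213.

[Ve1] W. Veys, *Stringy invariants of normal surfaces*, J. Algebraic Geom. **13** (2004), 115–141.

[Ve2] W. Veys, *Stringy zeta functions for $\mathbb Q$-Gorenstein varieties*, Duke Math. J. **120** (2003), 469–514.

[Ve3] W. Veys, *Vanishing of principal value integrals on surfaces*, J. Reine Angew. Math. **598** (2006), 139–158.

[Wa] R. Waelder, *Singular elliptic genus of normal surfaces*, arXiv:0711.4453.
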